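# Confining the second harmonic in a medium of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized transmission eigenvalues are the frequencies at which the second harmonic generated in a nonlinear medium can stay inside that medium. We prove that in dimension at least two, on every smooth bounded domain, every frequency is such an eigenvalue, with a square-integrable fundamental field of arbitrarily small norm. We also construct, on every smooth domain, an interval of eigenvalues whose eigenfunctions are smooth up to the boundary. For analytic media these are realized exactly by an exterior source. Finally, we show that the one-dimensional low-frequency conjecture of Cakoni, Hovsepyan, Lassas and Vogelius, recently proved for constant coefficients, fails for generic variable coefficients. No computer assistance is used.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a bounded connected open set with smooth boundary $\Gamma$ and outer normal $\nu$. Let $q_1,q_2,\chi_1,\chi_2\in C^\infty(\overline D)$. In the scalar model of second-harmonic generation, the fields at frequencies $\omega$ and $2\omega$ satisfy

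$$
\Delta u_1+\omega^2q_1u_1=-\omega^2\chi_1u_2\overline{u_1},\qquad
\Delta u_2+4\omega^2q_2u_2=-\omega^2\chi_2u_1^2\quad\text{in }D. \tag{1.1}
$$

The second harmonic is confined to $D$ when

$$
u_2=\partial_\nu u_2=0\quad\text{on }\Gamma. \tag{1.2}
$$

There is no boundary condition on $u_1$. Cakoni, Hovsepyan, Lassas and Vogelius [CHLV] call $\omega$

- a *generalized transmission eigenvalue* if (1.1)–(1.2) has a nontrivial solution;
- a *second-harmonic transmission eigenvalue* if, in addition, $u_1-V$ has the Cauchy data of an outgoing wave for some solution of $(\Delta+\omega^2)V=0$ in $D$;
- a *second-harmonic non-scattering frequency* if this $V$ is an entire solution.

### Previous results

The results of [CHLV] concern an interval and radial solutions in a three-dimensional ball. There, low-frequency eigenfunctions must have size at least $c\omega^{-2}$ and cannot be real. The authors conjecture [CHLV, §2.1] that on an interval, for variable coefficients with $\chi_1,\chi_2>0$, every small $\omega>0$ is a generalized transmission eigenvalue. They leave open the transmission eigenvalue problem on general domains, and its version with prescribed Cauchy data for $u_2$.

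The best existence theorem is due to Ayala, Blanco, Cakoni, Hovsepyan and Vogelius [ABCHV]. For $D=(0,1)$ and positive constant coefficients with $q_1=q_2=q$, they give a computer-assisted proof that every $\omega$ with $0<\omega\sqrt q\le2.03$ is an eigenvalue. They remark that their method extends to spherically symmetric media. I know of no earlier existence result for a general domain in dimension $d\ge2$. For comparison, the real transmission eigenvalues of a linear medium with contrast of one sign form an infinite discrete set [CGH].

### New results

We work in the class

$$
u_1\in C^\infty(D)\cap L^2(D),\qquad u_2\in C^\infty(D)\cap C^1(\overline D), \tag{1.3}
$$

in which (1.1) and (1.2) hold pointwise. As in the linear theory, $L^2(D)$ is the natural space for limits of incident waves.

**Theorem A (every frequency).** *Let $d\ge2$ and $\omega>0$. The coefficients may be complex; assume only that $\chi_2$ has no zero on $\Gamma$.*

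1. *Problem (1.1)–(1.2) has solutions in the class (1.3) with $u_1\not\equiv0$, $u_2\not\equiv0$, and $\|u_1\|_{L^2}+\|u_2\|_{C^1}$ arbitrarily small.*
2. *There is $\delta_0>0$ such that, for every $f\in C^2(\Gamma)$ with $\|f\|_\infty\le\delta_0$ and every $g\in C(\Gamma)$, system (1.1) has a solution in the class (1.3) with $u_2=f$ and $\partial_\nu u_2=g$ on $\Gamma$.*

In the next two theorems the coefficients are real and independent of $\omega$, and $q_2,\chi_1,\chi_2>0$ on $\overline D$. Define $\omega_*>0$ by the principal eigenvalue problem

$$
\Delta\varphi+4\omega_*^2q_2\varphi=0,\qquad \varphi>0\text{ in }D,\qquad \varphi|_\Gamma=0,\qquad 4\int_Dq_2\varphi^2=1 .
$$

**Theorem B (smooth eigenfunctions).** *Let $d\ge1$. There is $\delta>0$ such that every $\omega\in(\omega_*,\omega_*+\delta)$ has a real eigenfunction $(u_1,u_2)\in C^\infty(\overline D)^2$ with $u_1>0$ on $\Gamma$ and*

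$$
\|u_1\|_\infty\asymp(\omega-\omega_*)^{-2},\qquad \|u_2\|_\infty\asymp(\omega-\omega_*)^{-3}.
$$

*For $0<\omega\le\omega_*$ there is no eigenfunction with real $u_1$.*

**Theorem C (the conjecture fails generically).** *Let $D=(0,1)$ and fix $q_1,q_2$. For a residual set of positive pairs $(\chi_1,\chi_2)\in C^\infty[0,1]^2$, there are at most countably many generalized transmission eigenvalues in $(0,\omega_*]$.*

Thus arbitrarily small perturbations of the medium destroy the low-frequency continuum of [ABCHV]. Theorem C also shows that Theorem A needs $d\ge2$.

To state the consequences for scattering, let $\mathcal R_k$ be convolution with the outgoing fundamental solution of $-\Delta-k^2$, and put

$$
p_1=\omega^2\big((q_1-1)u_1+\chi_1u_2\overline{u_1}\big)1_D,\qquad
p_2=\omega^2\big(4(q_2-1)u_2+\chi_2u_1^2\big)1_D .
$$

The scattering problem with incident field $V$ is

$$
u_1=V+\mathcal R_\omega p_1,\qquad u_2=\mathcal R_{2\omega}p_2. \tag{1.4}
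$$

**Corollary D.** *Let $d\ge2$ and let $\mathbb R^d\setminus\overline D$ be connected.*

1. *The eigenvalues in Theorems A and B are second-harmonic transmission eigenvalues, with $V\in L^2(D)$ and $u_1-V\in H^2(D)$.*
2. *In Theorem A, let $d\le3$ and let $q_1,q_2$ be real. At every frequency there are Herglotz waves $V_n$, convergent in $L^2(D)$, and corresponding solutions of (1.4), whose second harmonics converge in $L^2_{\rm loc}(\mathbb R^d)$ to a nonzero function supported in $\overline D$. The second-harmonic far fields tend to zero uniformly.*
3. *In Theorem B, let $\Gamma$ be analytic and let the coefficients be analytic near $\Gamma$. For each $\omega\in(\omega_*,\omega_*+\delta)$ there is a source $J\in C_c^\infty(\mathbb R^d\setminus\overline D)$ such that (1.4), with $V=\mathcal R_\omega J$, has a solution whose second harmonic is nonzero and vanishes outside $D$.*
4. *In Theorem B, let $D$ be a ball with radial coefficients. Then every $\omega\in(\omega_*,\omega_*+\delta)$ is a second-harmonic non-scattering frequency.*

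I do not claim that $u_1$ is bounded, or that $u_2\in H^2(D)$, in Theorem A. Nor do I claim that the incident field in Corollary D(3) is entire.

### Methods

Theorem A rests on one observation. Two opposite evanescent waves can cancel a given error in $\partial_\nu u_2$, and their self-interactions create a new error at most half as large. Iterating this is a form of Nash's convex integration [N]. It resembles the constructions of inner functions by Aleksandrov and Løw [A, L], and the scheme of [CKL] for the steady SQG equation.

Theorem B uses a boundary layer of large amplitude, in the spirit of layer constructions for phase separation [BLWZ, KPV]. Theorem C is a transversality argument.

## 2. Notation and a layer estimate

Write points near $\Gamma$ as $x=y-t\nu(y)$, with $y\in\Gamma$ and $0\le t\le2t_0$. Thus $\partial_t=-\partial_\nu$ on $\Gamma$. Extend $t$ smoothly to $\overline D$, with $t>2t_0$ outside this collar. Functions on $\Gamma$ are extended to the collar independently of $t$. Fix a cutoff $0\le\zeta(t)\le1$ equal to $1$ for $t\le t_0$ and supported in $t<2t_0$.

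Let $G$ be the Dirichlet Green operator of $-\Delta$, and let $P$ denote harmonic extension. Recall that $G:L^p(D)\to C^1(\overline D)$ is bounded for $p>d$. Put $C_0=\{v\in C(\overline D):v|_\Gamma=0\}$.

**Lemma 2.1.** *If $\lambda$ is large and $|F|\le\lambda e^{-\lambda t}$, then $\lambda\|GF\|_\infty+\|GF\|_{C^1}\le C$.*

*Proof.* The function $B=(1-e^{-\lambda t})/\lambda$ satisfies

$$
-\Delta B=e^{-\lambda t}(\lambda|\nabla t|^2-\Delta t)\ge\tfrac12\lambda e^{-\lambda t}-C\lambda e^{-\lambda t_0}.
$$

By the maximum principle,

$$
|GF|\le2B+C\lambda e^{-\lambda t_0}G1\le C\min(t,\lambda^{-1}).
$$

Now apply the interior estimate $|\nabla GF(x)|\le C(r^{-1}\sup|GF|+r\sup|F|)$ on a ball about $x$ of radius $r\asymp\min(t(x),\lambda^{-1})$. ∎

In particular, for fixed $c>0$,

$$
F=O(e^{-c\lambda t}+\lambda^{-1})\quad\Longrightarrow\quad\|GF\|_{C^1}=O(\lambda^{-1}). \tag{2.1}
$$

## 3. Proof of Theorem A

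Put $a_1=\omega^2q_1$, $a_2=4\omega^2q_2$ and $b_j=\omega^2\chi_j$. For bounded $h$ define

$$
[h]=\|h\|_{L^1(D)}+\sup_{|F|\le|h|}\|GF\|_{C^1(\overline D)}.
$$

### 3.1 Evanescent waves

Let $O\subset\Gamma$ be a relatively compact open part of a coordinate chart, and let $\theta$ be the first coordinate. This is where $d\ge2$ is used. On $O$ we have $\rho:=|\nabla_\Gamma\theta|\ge2c>0$. Set

$$
\Phi_\pm=\pm i\theta(y)-t\rho(y).
$$

**Lemma 3.1.** *Let $\lambda\to\infty$.*

(a) *For $A\in C_c^\infty(O)$,*

$$
P(Ae^{\pm i\lambda\theta})=\zeta Ae^{\lambda\Phi_\pm}+\lambda^{-1}r_\lambda,
$$

*where $r_\lambda$ is uniformly bounded and tends to zero pointwise in $D$.*

(b) *Let $A_\pm\in C_c^\infty(O)$ satisfy $|A_\pm|^2\le M$, and put $h=\sqrt\lambda\,P(A_+e^{i\lambda\theta}+A_-e^{-i\lambda\theta})$. Then*

$$
[h]+\|G(b_2h^2)\|_\infty=o(1),\qquad \|h\|_{L^2}^2+\|G(b_2h^2)\|_{C^1}\le CM+o(1),
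$$

*and, uniformly on $\Gamma$,*

$$
\partial_tG(b_2h^2)=\frac{b_2}{\rho}\Big(A_+A_-+\tfrac14A_+^2e^{2i\lambda\theta}+\tfrac14A_-^2e^{-2i\lambda\theta}\Big)+o(1). \tag{3.1}
$$

*The constant $C$ is independent of $A_\pm$. The $o(1)$ terms are uniform for $A_\pm$ bounded in $C^2$.*

*Proof.* (a) Since $\nabla\Phi_\pm\cdot\nabla\Phi_\pm=O(t)$,

$$
\Delta(\zeta Ae^{\lambda\Phi_\pm})=O\big((\lambda+\lambda^2t)e^{-2c\lambda t}\big)=O(\lambda e^{-c\lambda t}).
$$

Lemma 2.1 bounds $r_\lambda$ in terms of $\|A\|_{C^2}$. At a fixed interior point the Poisson kernel is smooth in $y$. Integration by parts therefore gives $P(Ae^{\pm i\lambda\theta})=O(\lambda^{-2})$ at that point, so $r_\lambda\to0$ there.

(b) Put $Z=\zeta\sum_\pm A_\pm e^{\lambda\Phi_\pm}$. By (a),

$$
h=\sqrt\lambda Z+O(\lambda^{-1/2}),\qquad h^2=\lambda Z^2+O(e^{-c\lambda t}+\lambda^{-1}),\qquad |Z|^2\le4Me^{-4c\lambda t}.
$$

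The norm bounds follow from Lemma 2.1 and (2.1). To prove (3.1), define

$$
Y=\zeta b_2\Big(\frac{A_+A_-}{2\lambda\rho^2}(1-e^{-2\lambda\rho t})+\frac t{4\rho}\sum_\pm A_\pm^2e^{2\lambda\Phi_\pm}\Big).
$$

Differentiating, and using

$$
\Delta(te^{2\lambda\Phi_\pm})=\big(-4\lambda\rho+O(1+\lambda^2t^2)\big)e^{2\lambda\Phi_\pm},
$$

we obtain $-\Delta Y=b_2\lambda Z^2+O(e^{-c\lambda t}+\lambda^{-1})$. Since $Y|_\Gamma=0$, (2.1) gives $\|G(b_2h^2)-Y\|_{C^1}=O(\lambda^{-1})$. Finally, $\partial_tY|_\Gamma$ is the main term in (3.1). ∎

### 3.2 The iteration

We perform the iteration continuously in a parameter. This will let us treat the coupling by Schauder's theorem.

**Proposition 3.2.** *Let $v\in C(\overline D)$ and $R\in C(\Gamma)$ depend continuously on a parameter in a compact metric space $K$. Let $\eta>0$. There are harmonic functions $h_n\in C(\overline D)$ and a function $z\in C^1(\overline D)$, all continuous in the parameter, such that $h=\sum_nh_n$ converges in $L^2(D)$ and*

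$$
-\Delta z=b_2(2vh+h^2)\text{ in }D,\qquad z=0,\quad\partial_tz=R\text{ on }\Gamma.
$$

*Moreover,*

$$
\sum_n\sup_K[h_n]\le\eta,\qquad\|z\|_{C^{1/2}}\le\eta,\qquad
\|h\|_{L^2}^2+\|z\|_{C^1}\le C\big(\sup_K\|R\|_\infty+\eta\big),
$$

*where $C$ depends only on $D$ and $b_2$.*

*Proof.* Fix a nonnegative partition of unity $\gamma_1,\dots,\gamma_N$ on $\Gamma$, subordinate to patches as in §3.1. The construction proceeds in stages. Each stage starts with a continuous family of residuals $R'$ satisfying $|R'|\le m$, where $m>0$, and adds one wave for each patch.

For the $j$-th patch put

$$
S=\gamma_j\rho R'/b_2,\qquad A_+=|S|^{1/2},\qquad A_-=S/|S|^{1/2},
$$

with $A_-=0$ where $S=0$. These functions are jointly continuous on $K\times\Gamma$. With these amplitudes, the first term in (3.1) equals $\gamma_jR'$. The other two have total modulus at most $\frac12\gamma_j|R'|$.

Mollify $A_\pm$ in the chart. This changes the three terms by an arbitrarily small amount, uniformly in the parameter and in $\lambda$. It also makes the amplitudes bounded in $C^2$, uniformly over $K$.

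Suppose this is the $n$-th wave overall. Let $h_n$ be the wave of Lemma 3.1(b) with the mollified amplitudes, and put

$$
v_n=v+\sum_{l<n}h_l,\qquad z_n=G\big(b_2(2v_nh_n+h_n^2)\big).
$$

The family $v_n$ is already fixed and bounded. Hence the term $G(2b_2v_nh_n)$ has $C^1$ norm at most $2\|b_2v_n\|_\infty[h_n]=o(1)$. We can therefore choose $\lambda$, independently of the parameter, so that

$$
|\partial_tz_n-\gamma_jR'|\le\tfrac12\gamma_j|R'|+\frac m{4N}\quad\text{on }\Gamma,
$$

$$
\|h_n\|_{L^2}^2+\|z_n\|_{C^1}\le Cm,\qquad[h_n]+\|z_n\|_{C^{1/2}}\le2^{-n}\eta .
$$

The Hölder bound follows by interpolating between the bounded $C^1$ norm and the vanishing sup norm.

After the $N$ waves of the stage, the new residual $R'-\sum\partial_tz_n$ has modulus at most $\frac34m$. Start with $R'=R$ and $m_0=\sup_K\|R\|_\infty+\eta$, and use $m=(3/4)^km_0$ at stage $k$. Then $\sum h_n$ converges in $L^2$ and $z=\sum z_n$ converges in $C^1$, uniformly over $K$, with the stated bounds and boundary values. The equation follows by passing to the limit in the telescoping identity

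$$
-\Delta\sum_{l<n}z_l=b_2(v_n^2-v^2).\qquad∎
$$

### 3.3 A regular starting point

Define a smooth map of real Banach spaces $\mathcal F:C(\overline D)^2\to C_0\times C(\overline D)$ by

$$
\mathcal F(v,w)=\big(v-P(v|_\Gamma)-G(a_1v+b_1w\bar v),\ \ w-G(a_2w+b_2v^2)\big).
$$

Its zeros are the continuous solutions of (1.1) whose second component vanishes on $\Gamma$. The next lemma covers all frequencies, including Dirichlet resonances.

**Lemma 3.3.** *The map $\mathcal F$ has arbitrarily small zeros $(v_*,w_*)$, with $v_*\ne0$, at which its derivative has a bounded right inverse.*

*Proof.* Let $\mathcal F_\varepsilon$ be $\mathcal F$ with $b_1$ replaced by $\varepsilon^2b_1$. Then

$$
\mathcal F(\varepsilon v,\varepsilon^2w)=\operatorname{diag}(\varepsilon,\varepsilon^2)\,\mathcal F_\varepsilon(v,w).
$$

Right invertibility is an open condition. By the implicit function theorem, it suffices to find one zero of $\mathcal F_0$ with $v\neq0$ and right-invertible derivative.

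*The first component.* This is the linear operator $Lv=v-P(v|_\Gamma)-G(a_1v)$. Its restriction to $C_0$ is Fredholm, so $L$ has closed range.

By unique continuation, the normal derivative is injective on the Dirichlet kernel of $\Delta+a_1$. Hence, for any smooth $F$, we can choose boundary values for which $(\Delta+a_1)v=-F$ satisfies the Fredholm solvability conditions. The range of $L$ thus contains $GF$ for every smooth $F$, and is dense in $C_0$. So $L$ is onto. Since $L|_{C_0}$ is Fredholm, $L$ has a bounded right inverse $L^+$.

If $h\in C(\overline D)$ is harmonic, then $h+L^+G(a_1h)\in\ker L$. Take $h=\lambda P(Ae^{\pm i\lambda\theta})$. Lemmas 2.1 and 3.1(a) give $\|G(a_1h)\|_\infty\to0$, because $r_\lambda\to0$ in every $L^p$ with $p<\infty$. We obtain

$$
V^\pm=\lambda\zeta Ae^{\lambda\Phi_\pm}+r^\pm_\lambda\in\ker L, \tag{3.2}
$$

where $r_\lambda^\pm$ is uniformly bounded and tends to zero pointwise.

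*The second component.* Let $E$ be the Dirichlet kernel of $\Delta+a_2$. The problem $(\Delta+a_2)w=F$, $w|_\Gamma=0$, is solvable exactly when $\int_DF\psi=0$ for all $\psi\in E$. If $E=0$, take any nonzero $v\in\ker L$ and solve for $w$. The derivative is then triangular and right invertible.

Suppose $\dim E=k\ge1$. By unique continuation there are points $y_1,\dots,y_k\in\Gamma$ for which the functionals $\psi\mapsto\partial_t\psi(y_j)$ form a basis of $E^*$. Choose real bumps $A_j$ near these points, with disjoint supports so small that

$$
\ell_j(\psi)=\int_\Gamma\frac{b_2A_j^2}{2\rho^2}\,\partial_t\psi
$$

also form a basis. With $V_j^\pm$ given by (3.2), define for $s\in\mathbb C^k$

$$
v_s=\sum_j(V_j^++s_jV_j^-),\qquad Q_\lambda(s)\psi=\int_Db_2v_s^2\psi .
$$

We compute the limit of this quadratic polynomial using $\psi=t\,\partial_t\psi|_\Gamma+O(t^2)$. Terms containing a remainder $r_\lambda^\pm$ tend to zero. Terms containing $e^{\pm2i\lambda\theta}$ tend to zero by the Riemann–Lebesgue lemma. For the others, $\lambda^2\int_0^\infty te^{-2\lambda\rho t}dt=1/(4\rho^2)$. Thus

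$$
Q_\lambda(s)\longrightarrow\sum_js_j\ell_j
$$

coefficientwise. For large $\lambda$, the map $Q_\lambda$ therefore has a zero $s$ with invertible derivative. Put $v=v_s$, which is necessarily nonzero, and solve $(\Delta+a_2)w=-b_2v^2$ with $w|_\Gamma=0$.

To solve $\mathcal F_0'(v,w)(\dot v,\dot w)=(e_1,e_2)$, take

$$
\dot v=L^+e_1+\sum_j\dot s_jV_j^-,\qquad \dot w=e_2+z,\quad z\in C_0 .
$$

The remaining equation is $-(\Delta+a_2)z=a_2e_2+2b_2v\dot v$. Since $Q_\lambda'(s)$ is invertible, its solvability conditions determine $\dot s$. Choosing $z$ orthogonal to $E$ gives a bounded right inverse. ∎

### 3.4 Completion of the proof

Fix $(v_*,w_*)$ from Lemma 3.3. By the inverse function theorem there is a continuous map $\sigma$, defined on a closed ball of radius $2\delta_0$ about zero, with $\mathcal F\circ\sigma=\mathrm{id}$ and $\sigma(0)=(v_*,w_*)$.

Let $f,g$ be as in the theorem, and let $0<\delta\le\delta_0$. The set

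$$
K=\{e\in C_0^2:\|e_1\|_{C^{1/2}},\|e_2\|_{C^{1/2}}\le\delta\}
$$

is convex, and compact in the sup norm. For $e\in K$ put

$$
(v_e,w_e)=\sigma(e_1,e_2+Pf),\qquad
R_e=-g-\partial_t\big(Pf+G(a_2w_e+b_2v_e^2)\big)\big|_\Gamma .
$$

Apply Proposition 3.2 to the family $(v_e,R_e)$, and define

$$
\mathcal T(e)=\Big(\sum_nG\big(a_1h_{n,e}+b_1w_e\overline{h_{n,e}}\big),\ z_e\Big).
$$

The series converges in $C^1$, uniformly in $e$, and its sum has norm $O(\eta)$. For sufficiently small $\eta\le\delta$, the map $\mathcal T$ is a continuous self-map of $K$. By Schauder's theorem it has a fixed point $e$.

Set $u_1=v_e+h_e$ and $u_2=w_e$. The identities $\mathcal F(v_e,w_e)=(e_1,e_2+Pf)$ and $e=\mathcal T(e)$ give

$$
-\Delta u_1=a_1u_1+b_1u_2\overline{u_1},\qquad
u_2=Pf+G(a_2w_e+b_2v_e^2)+z_e .
$$

Hence $u_2\in C^1(\overline D)$ and $-\Delta u_2=a_2u_2+b_2u_1^2$. On $\Gamma$ we have $u_2=f$ and $\partial_\nu u_2=g$. Both fields are locally bounded in $D$, so they are smooth there by interior regularity. This proves part 2.

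For part 1 take $f=g=0$. Then $\|R_e\|_\infty\le C(\|w_e\|_\infty+\|v_e\|_\infty^2)$. By Proposition 3.2, the norm $\|u_1\|_{L^2}+\|u_2\|_{C^1}$ is as small as we wish if we first choose $(v_*,w_*)$ small and then $\delta$ small.

Also $\|u_1-v_*\|_{L^1}\to0$ as $\delta\to0$, so $u_1\not\equiv0$ for small $\delta$. If $u_2\equiv0$, then $u_1$ vanishes near $\Gamma$, and hence everywhere by unique continuation. So $u_2\not\equiv0$. ∎

## 4. Proof of Theorem B

We first prove the last assertion. If $\omega\le\omega_*$, the equation $(\Delta+4\omega^2q_2)z=0$ has a solution that is smooth on $\overline D$ and positive in $D$. Indeed, take $\varphi$ if $\omega=\omega_*$, and the solution with boundary value $1$ otherwise. Green's formula gives $\int_D\chi_2u_1^2z=0$. A real $u_1$ must therefore vanish, and then $u_2=0$ by unique continuation.

For existence, put $\mu=\omega^2$, $\mu u_1=\varepsilon^{-2}u$ and $\mu u_2=-\varepsilon^{-2}w$. For real fields the problem becomes

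$$
\varepsilon^2(\Delta+\mu q_1)u=\chi_1wu,\qquad
\varepsilon^2(\Delta+4\mu q_2)w=\chi_2u^2,\qquad w=\partial_tw=0\text{ on }\Gamma. \tag{4.1}
$$

### 4.1 The layer and its nondegeneracy

**Lemma 4.1.** *There is a solution on $[0,\infty)$ of*

$$
U''=WU,\qquad W''=U^2,\qquad W(0)=W'(0)=0,
$$

*with $U>0$, $U'<0$ and $W(\tau)=\tau-c_0+\widetilde W(\tau)$. Here $c_0>0$, and $U,\widetilde W$ and all their derivatives decay faster than any exponential.*

*Proof.* Take $U(0)=1$ and $U'(0)=-s$, with $s>0$. Then $W>0$ for $\tau>0$, so $UU'$ is nondecreasing. Let $S_1$ be the set of $s$ for which $U$ becomes negative. Let $S_2$ be the set for which $U$ and $U'$ are simultaneously positive somewhere. These sets are open. They are disjoint because $UU'$ stays positive once it is positive.

Small $s$ belong to $S_2$, by continuity from $s=0$. Every $s\ge2$ belongs to $S_1$, since $U''\le\frac12$ as long as $0\le U\le1$ and $\tau\le1$. So some $s$ belongs to neither set.

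For this $s$ we have $U>0$, because $U$ cannot have a double zero. Hence $U'\le0$, and strict convexity gives $U'<0$. The solution is global because $U$ is bounded.

Since $W\to\infty$, comparison shows that $U$ decays faster than any exponential. The equations give the same decay for its derivatives. The scaling $(U,W)\mapsto k^2(U,W)(k\,\cdot)$ lets us arrange $\int_0^\infty U^2=1$. Then

$$
c_0=\int_0^\infty\tau U^2\,d\tau,\qquad \widetilde W(\tau)=\int_\tau^\infty(s-\tau)U(s)^2\,ds.\qquad∎
$$

**Lemma 4.2.** *Let $\phi,\psi$ be bounded in $C^2$ on $\{(y,\tau)\in\mathbb R^{d-1}\times[0,\infty)\}$, with $|\phi|\le Ce^{-c\tau}$. Suppose*

$$
\Delta\phi=W\phi+U\psi,\qquad\Delta\psi=2U\phi,\qquad\psi=\partial_\tau\psi=0\text{ at }\tau=0. \tag{4.2}
$$

*Then $\phi=\psi=0$.*

*Proof.* The pair $(-\phi,\psi)$ lies in the kernel of the formally symmetric operator

$$
M(a,b)=\big(2(-\Delta a+Wa-Ub),\ -\Delta b-2Ua\big).
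$$

Let $M_\xi$ be obtained by replacing $\Delta$ with $\partial_\tau^2-|\xi|^2$. Its quadratic form is

$$
\mathfrak q_\xi(a,b)=\int_0^\infty2a'^2+2Wa^2+b'^2-4Uab+|\xi|^2(2a^2+b^2)\,d\tau .
$$

The functions $a_0=-U'$ and $b_0=W'$ are positive on $(0,\infty)$. They satisfy $-a_0''+Wa_0=Ub_0$ and $-b_0''=2Ua_0$. For $a,b\in C_c^\infty(0,\infty)$, integration by parts gives

$$
\mathfrak q_0(a,b)=\int_0^\infty2a_0^2\Big(\frac a{a_0}\Big)'^{\,2}+b_0^2\Big(\frac b{b_0}\Big)'^{\,2}+2Ua_0b_0\Big(\frac a{a_0}-\frac b{b_0}\Big)^2d\tau\ge0 .
$$

Since $U$ is bounded, for $\xi\ne0$ the form $\mathfrak q_\xi$ is coercive on $\{(a,b)\in(H_0^1)^2:\sqrt W a\in L^2\}$. Dirichlet problems for $M_\xi$ with smooth compactly supported sources are therefore uniquely solvable, and the solutions depend smoothly on $\xi\ne0$. Coercivity persists after conjugation by $e^{\delta\tau}$ for small $\delta$. Hence the solutions and their derivatives decay exponentially, locally uniformly in $\xi\neq0$.

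Let $(a_\xi,b_\xi)$ solve the homogeneous equation with boundary values $(0,1)$. It is the unique minimizer of $\mathfrak q_\xi$ with these boundary values. Taking absolute values does not increase $\mathfrak q_\xi$, so $a_\xi\ge0$. Since $a_\xi(0)=0$ and $a_\xi''(0)=-U(0)<0$, we must have $a_\xi'(0)>0$.

Fix $F\in C_c^\infty(0,\infty)^2$. By adding a multiple of $(a_\xi,b_\xi)$ to a Dirichlet solution, we find $Z_\xi$ with $M_\xi Z_\xi=F$ whose first component has zero Cauchy data. For $\gamma\in C_c^\infty(\mathbb R^{d-1}\setminus\{0\})$ put

$$
Z(y,\tau)=\int e^{iy\cdot\xi}\gamma(\xi)Z_\xi(\tau)\,d\xi .
$$

This function decays rapidly in all variables. Apply Green's formula to $Z$ and $(-\phi,\psi)$. All boundary terms vanish, because the first component of $Z$ and the function $\psi$ have zero Cauchy data.

It follows that the bounded function $y\mapsto\int F\cdot(-\phi,\psi)\,d\tau$ has Fourier transform supported at the origin. It is therefore constant. Since $F$ is arbitrary, $\phi$ and $\psi$ depend only on $\tau$. When $d=1$ this is automatic.

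Now $(U',W')$ also solves the differential equations in (4.2). Thus the Wronskian

$$
2(\phi U''-\phi'U')+\psi W''-\psi'W'
$$

is constant. We have $\psi'\to0$ at infinity, since $\psi$ is bounded and $\psi''$ is integrable. So the Wronskian is zero. Evaluating it at $0$, where $U''(0)=0$, gives $\phi'(0)=0$.

If $\phi(0)>0$, Picard iteration for (4.2), whose coefficients are nonnegative, gives $\phi\ge\phi(0)$ everywhere. This contradicts decay. The case $\phi(0)<0$ is symmetric. Hence all initial data vanish. ∎

### 4.2 The approximate solution

Let $\mu_0=\omega_*^2$. By Hopf's lemma, $p=\partial_t\varphi|_\Gamma>0$. On $\Gamma$ define

$$
\kappa=(\chi_1p)^{1/3},\qquad\alpha=\frac{\kappa^2}{\sqrt{\chi_1\chi_2}},\qquad\beta=\frac{\kappa^2}{\chi_1},
$$

and put $\mu_1=c_0\int_\Gamma\beta p>0$. By Green's formula, this choice of $\mu_1$ is exactly the solvability condition for

$$
(\Delta+4\mu_0q_2)\varphi_1=-4\mu_1q_2\varphi,\qquad\varphi_1|_\Gamma=-c_0\beta .
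$$

Fix a solution $\varphi_1$. With $\tau=t/\varepsilon$, set

$$
u_0=\zeta\alpha U(\kappa\tau),\qquad
w_0=\frac\varphi\varepsilon+\varphi_1+\zeta\Big(\beta\widetilde W(\kappa\tau)-\varepsilon\tau e^{-\tau^2}(\partial_t\varphi_1)|_\Gamma\Big).
$$

Since $\beta\kappa=p$, $\widetilde W(0)=c_0$ and $\widetilde W'(0)=-1$, we have $w_0=\partial_tw_0=0$ on $\Gamma$. Also

$$
w_0=\beta W(\kappa\tau)+O(\varepsilon(1+\tau^2))\quad\text{for }t\le t_0,\qquad w_0\ge c\tau-C\quad\text{in }D. \tag{4.3}
$$

For $x\in\overline D$, let $|f|_{k,x}$ be the $C^{k,1/2}$ norm of $z\mapsto f(x+\varepsilon z)$ on $\{|z|<1:x+\varepsilon z\in D\}$. For a weight $\varrho$ put $\|f\|_{k,\varrho}=\sup_x|f|_{k,x}/\varrho(x)$.

Let $X$ be the space of real triples $\Xi=(\phi,\psi,m)\in C^{2,1/2}(\overline D)\times C^{4,1/2}(\overline D)\times\mathbb R$ such that

$$
\psi=\partial_t\psi=0\text{ on }\Gamma,\qquad\int_Dq_2\varphi\psi=0 .
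$$

Let $Y=C^{0,1/2}(\overline D)\times C^{2,1/2}(\overline D)$. We use the norms

$$
\|\Xi\|_X=\|\phi\|_{2,e^{-\tau}}+\|\psi\|_{4,1}+|m|,\qquad
\|(f,g)\|_Y=\|f\|_{0,e^{-\tau}}+\|g\|_{2,e^{-\tau}+\varepsilon^2}.
$$

Substitute $u=u_0+\phi$, $w=w_0+\psi$ and $\mu=\mu_0+\varepsilon(\mu_1+m)$ in (4.1). The result is $\mathcal L\Xi+\mathcal N(\Xi)=0$, where

$$
\begin{aligned}
\mathcal L_1\Xi&=\varepsilon^2\Delta\phi-\chi_1w_0\phi-\chi_1u_0\psi,\\
\mathcal L_2\Xi&=\varepsilon^2(\Delta+4\mu_0q_2)\psi+4\varepsilon^2mq_2\varphi-2\chi_2u_0\phi,\\
\mathcal N_1&=\{\varepsilon^2\Delta u_0-\chi_1w_0u_0\}+\varepsilon^2\mu q_1(u_0+\phi)-\chi_1\phi\psi,\\
\mathcal N_2&=\{\varepsilon^2(\Delta+4\mu_0q_2)w_0+4\varepsilon^2\mu_1q_2\varphi-\chi_2u_0^2\}\\
&\qquad+4\varepsilon^3(\mu_1+m)q_2(w_0-\varphi/\varepsilon+\psi)-\chi_2\phi^2 .
\end{aligned}
$$

In the second pair of braces, the terms involving $\varphi/\varepsilon+\varphi_1$ and $\mu_1$ cancel exactly. In both, the leading layer terms cancel by Lemma 4.1 and the identities $\chi_1\beta=\kappa^2$ and $\chi_2\alpha^2=\beta\kappa^2$. By (4.3) and the rapid decay of the profiles, both expressions in braces are $O(\varepsilon e^{-\tau})$, together with their scaled derivatives. Moreover, $\|w_0-\varphi/\varepsilon\|_{4,1}\le C$. Therefore

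$$
\|\mathcal N(0)\|_Y\le C\varepsilon,\qquad
\|\mathcal N(\Xi)-\mathcal N(\Xi')\|_Y\le C(\varepsilon+r)\|\Xi-\Xi'\|_X \tag{4.4}
$$

whenever $\|\Xi\|_X,\|\Xi'\|_X\le r\le1$.

### 4.3 The linear estimate

**Lemma 4.3.** *For small $\varepsilon$, the operator $\mathcal L:X\to Y$ is invertible, and its inverse is bounded uniformly in $\varepsilon$.*

*Proof.* **Step 1: reduction to sup norms.** We claim that, uniformly in $\varepsilon$,

$$
\|\Xi\|_X\le C\big(\|\mathcal L\Xi\|_Y+\|e^\tau\phi\|_\infty+\|\psi\|_\infty+|m|\big). \tag{4.5}
$$

Work on balls of radius comparable to $\varepsilon$, rescaled to unit size. The weights vary by bounded factors on such balls.

Where $\tau\le10$ we have $u_0\ge c>0$. Solve the second equation for $\phi$ and insert the result in the first. This gives a scalar equation for $\psi$ with principal part $\Delta^2$, uniformly smooth coefficients, and zero Dirichlet data $\psi=\partial_t\psi=0$. The Schauder estimates [ADN] bound $\psi$ in $C^{4,1/2}$, and hence $\phi$ in $C^{2,1/2}$.

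On interior balls, estimate successively $\psi$ in $C^1$, $\phi$ in $C^{2,1/2}$ and $\psi$ in $C^{4,1/2}$. The only large coefficient is $\chi_1w_0$. On each rescaled ball it equals a constant $\Lambda\ge0$ plus a function uniformly bounded in $C^1$.

The Schauder estimates for $\Delta-\Lambda$ are uniform in $\Lambda\ge0$. Indeed, for compactly supported $v$, the maximum principle applied to $v$ and its differences gives

$$
\Lambda\|v\|_{C^{1/2}}\le\|(\Delta-\Lambda)v\|_{C^{1/2}},
$$

and localization produces commutators that do not involve $\Lambda$. This proves (4.5).

**Step 2: the uniform lower bound.** Suppose that along a sequence $\varepsilon\to0$ we have $\|\Xi\|_X=1$ and $\|\mathcal L\Xi\|_Y\to0$.

Take any sequence of boundary points. Rescale space about them by $\kappa/\varepsilon$, and divide $\phi,\psi$ by $\alpha,\beta$, with $\kappa,\alpha,\beta$ evaluated at those points. By (4.3), a subsequence converges locally in $C^2$ to a solution of (4.2) satisfying the hypotheses of Lemma 4.2. The limit is zero. Hence, for every fixed $T$,

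$$
\sup_{\tau\le T}(|\phi|+|\psi|)\to0 .
$$

For large $T$, on the set $\{\tau\ge T\}$ we have

$$
(-\varepsilon^2\Delta+\chi_1w_0)e^{-\tau}\ge cTe^{-\tau},\qquad
|(-\varepsilon^2\Delta+\chi_1w_0)\phi|\le Ce^{-\tau}.
$$

The maximum principle gives $\limsup\|e^\tau\phi\|_\infty\le C/T$. Since $T$ is arbitrary, $\|e^\tau\phi\|_\infty\to0$.

The second equation now reads

$$
(\Delta+4\mu_0q_2)\psi+4mq_2\varphi=o(1)\,(\varepsilon^{-2}e^{-\tau}+1).
$$

By Lemma 2.1,

$$
\psi-G(4\mu_0q_2\psi+4mq_2\varphi)\to0\quad\text{uniformly}.
$$

Since $G$ is compact, a subsequence of $(\psi,m)$ converges uniformly to some $(\psi_*,m_*)$ with

$$
(\Delta+4\mu_0q_2)\psi_*=-4m_*q_2\varphi,\qquad\psi_*|_\Gamma=0 .
$$

Testing with $\varphi$ gives $m_*=0$. The principal eigenvalue is simple and $\int q_2\varphi\psi_*=0$, so $\psi_*=0$. This contradicts (4.5). Thus $\|\Xi\|_X\le C\|\mathcal L\Xi\|_Y$ for small $\varepsilon$.

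**Step 3: the index is zero.** Fix $\varepsilon$. Dropping both the unknown $m$ and the orthogonality condition leaves the index unchanged. Modulo compact operators, what remains is

$$
(\phi,\psi)\mapsto(\varepsilon^2\Delta\phi,\ \varepsilon^2\Delta\psi-b\phi),\qquad b=2\chi_2u_0 .
$$

For any smooth $b$ that is positive on $\Gamma$, the local estimates of Step 1 show that this operator has closed range and finite-dimensional kernel. Its index is therefore constant along the path $(1-s)b+s$, $0\le s\le1$. When $b=1$, eliminating $\phi$ gives the Dirichlet problem for $\Delta^2$, which is an isomorphism. So $\mathcal L$ has index zero. By Step 2 it is invertible. ∎

### 4.4 Completion of the proof

By (4.4) and Lemma 4.3, the map $-\mathcal L^{-1}\mathcal N$ is a contraction of a ball of radius $C\varepsilon$ in $X$, for a suitable $C$ and all small $\varepsilon$. Its Picard iterates from zero are continuous in $\varepsilon>0$. They converge locally uniformly in $\varepsilon$, since the norms are locally uniformly equivalent.

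We obtain solutions of (4.1) for which

$$
\mu(\varepsilon)=\mu_0+\mu_1\varepsilon+O(\varepsilon^2)
$$

is continuous. Since $\mu_1>0$, this function takes every value in an interval immediately above $\mu_0$.

On $\Gamma$ we have $u=\alpha U(0)+O(\varepsilon)>0$. Also $\|u\|_\infty\asymp1$, $\|w\|_\infty\asymp\varepsilon^{-1}$ and $\omega-\omega_*\asymp\varepsilon$. This gives the stated growth rates.

Near $\Gamma$,

$$
u=\big(\varepsilon^2(\Delta+4\mu q_2)w/\chi_2\big)^{1/2}>0. \tag{4.6}
$$

Substituting this in the first equation of (4.1), we see that $w\in C^{4,1/2}$ solves an equation of the form

$$
\Delta^2w=H(x,w,\nabla w,\nabla^2w,\nabla^3w),\qquad w=\partial_\nu w=0\text{ on }\Gamma, \tag{4.7}
$$

with $H$ smooth near the values taken by the solution. Schauder estimates show that $w$, and hence $u$, is smooth up to $\Gamma$. Interior smoothness follows from (4.1). ∎

## 5. Proof of Corollary D

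(1) For an eigenfunction in the class (1.3), we have $p_1\in L^2$ and $p_2\in L^1$. Put $V=u_1-\mathcal R_\omega p_1$ in $D$. Then $V\in L^2(D)$ and $(\Delta+\omega^2)V=0$. The difference $u_1-V$ is the restriction of an outgoing function in $H^2_{\rm loc}(\mathbb R^d)$, as required.

Green's formula on $\{t>s\}$, with $s\to0$, shows that $-(\Delta+4\omega^2)(u_21_D)=p_2$ in $\mathbb R^d$. Since $u_21_D$ has compact support,

$$
\mathcal R_{2\omega}p_2=u_21_D. \tag{5.1}
$$

(2) For $d\le3$ the fundamental solution is locally square integrable. Thus $\mathcal R_k:L^1(D)\to L^2_{\rm loc}(\mathbb R^d)$ is continuous, and

$$
\mathcal S(u_1,u_2)=(u_1-\mathcal R_\omega p_1,\ u_2-\mathcal R_{2\omega}p_2)
$$

is a smooth map of the real Banach space $L^2(D)^2$ into itself. Its derivative at zero consists of two linear Lippmann–Schwinger operators. These are invertible for real $q_j$, by Rellich's lemma, unique continuation and the Fredholm alternative [CK, Ch. 8]. So $\mathcal S$ is a homeomorphism near zero.

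Take an eigenfunction from Theorem A in this neighbourhood. By part (1), its image is $(V,0)$.

We show that $V$ is an $L^2(D)$ limit of Herglotz waves $V_n$. Suppose $F\in L^2(D)$ annihilates all Herglotz waves under the bilinear pairing. Then $\mathcal R_\omega F$ has zero far field, so it vanishes in the connected exterior of $D$. Hence $F\in(\Delta+\omega^2)H_0^2(D)$, and $F$ annihilates $V$. The Hahn–Banach theorem gives the claim.

The solutions $\mathcal S^{-1}(V_n,0)$ converge to the eigenfunction in $L^2(D)^2$. Their second-harmonic sources converge to $p_2$ in $L^1$. Both conclusions follow from (5.1).

(3) Equation (4.7) is now analytic. Morrey's theorem [M] states that a smooth solution of an analytic strongly elliptic equation, with analytic Dirichlet data on an analytic boundary, is analytic up to the boundary. By (4.6), $u_1$ therefore has analytic Cauchy data on $\Gamma$.

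By the Cauchy–Kovalevskaya theorem, we can continue $u_1$ into an exterior collar as a solution of $(\Delta+\omega^2)u_1=0$ with the same Cauchy data. Then $V=u_1-\mathcal R_\omega p_1$ solves the Helmholtz equation in a neighbourhood $\Omega$ of $\overline D$.

Choose $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline D$, and put $J=-(\Delta+\omega^2)(\eta V)$. Then $J$ vanishes near $\overline D$ and $\mathcal R_\omega J=\eta V$. Together with (5.1), this proves the assertion.

(4) Choose the extension of $t$ to be radial. All Picard iterates in §4.4 are then radial, and so is $V$. A radial Helmholtz solution in a ball is a multiple of the entire solution $\int_{S^{d-1}}e^{i\omega x\cdot\theta}d\theta$. ∎

## 6. Proof of Theorem C

In one dimension all eigenfunctions are smooth on $[0,1]$. The problem is invariant under

$$
(u_1,u_2)\mapsto(e^{i\vartheta}u_1,e^{2i\vartheta}u_2).
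$$

If $\operatorname{Im}(\overline{u_1}u_1')(0)=0$, such a rotation makes all initial data real, and hence makes the solution real. By Theorem B this is impossible for $\omega\le\omega_*$. So it suffices to consider

$$
\pi=(\omega,u_1(0),u_1'(0))\in\Pi:=(0,\infty)^2\times(\mathbb C\setminus\mathbb R).
$$

Write $\chi=(\chi_1,\chi_2)$. Solve (1.1) with these data and $u_2(0)=u_2'(0)=0$. On the open set where the solution exists on $[0,1]$, define

$$
S(\pi,\chi)=(u_2(1),u_2'(1))\in\mathbb C^2 .
$$

Both $\Pi$ and $\mathbb C^2$ have real dimension four.

**Lemma 6.1.** *At every zero of $S$, the derivative with respect to $(\pi,\chi)$ is onto.*

*Proof.* Suppose a nonzero real functional annihilates the range. Write it as

$$
(\dot u_2(1),\dot u_2'(1))\mapsto\operatorname{Re}(\bar\psi\dot u_2'-\bar\psi'\dot u_2)(1),
$$

which defines $(\psi(1),\psi'(1))\neq0$. With $\phi(1)=\phi'(1)=0$, solve the adjoint system

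$$
\begin{aligned}
\phi''+\omega^2(q_1\phi+\chi_1u_2\bar\phi+2\chi_2\overline{u_1}\psi)&=0,\\
\psi''+\omega^2(4q_2\psi+\chi_1u_1\phi)&=0 .
\end{aligned} \tag{6.1}
$$

For all variations with $\omega$ fixed, Green's formula gives

$$
\operatorname{Re}(\bar\phi\dot u_1'-\bar\phi'\dot u_1)(0)
=\omega^2\operatorname{Re}\int_0^1\big(\dot\chi_1\bar\phi\,\overline{u_1}u_2+\dot\chi_2\bar\psi u_1^2\big)\,dx .
$$

This identity also holds for the rotational variation $(iu_1,2iu_2)$, whose second component has zero Cauchy data at both ends. So it holds for arbitrary $(\dot u_1(0),\dot u_1'(0))\in\mathbb C^2$. Consequently,

$$
\phi(0)=\phi'(0)=0,\qquad
\operatorname{Re}(\bar\psi u_1^2)\equiv0,\qquad
\operatorname{Re}(\bar\phi\,\overline{u_1}u_2)\equiv0. \tag{6.2}
$$

Since $(\phi,\psi)\ne0$, the function $\psi$ vanishes at $0$ to some order $k\in\{0,1\}$.

For a function $F=c_0x^n(1+c_1x+O(x^2))$ with $c_0\ne0$, put $s(F)=\operatorname{Im}c_1$. This quantity is additive under products and changes sign under conjugation. It vanishes on real functions and on purely imaginary functions.

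If $H(0)=H'(0)=0$ and $H''=F+O(|H|)$, then $H=O(x^{n+2})$, and two integrations give

$$
s(H)=\frac{n+1}{n+3}\,s(F). \tag{6.3}
$$

Let $c=s(u_1)$. It is nonzero because $\pi\in\Pi$. By (1.1) and (6.3), $s(u_2)=2c/3$. By (6.2), $s(\psi)=2c$, so $s(\overline{u_1}\psi)=c$. Then (6.1) and (6.3) give $s(\phi)=\frac{k+1}{k+3}c$. Therefore

$$
s(\bar\phi\,\overline{u_1}u_2)=\Big(-\frac{k+1}{k+3}-1+\frac23\Big)c\ne0 .
$$

This contradicts the last identity in (6.2). ∎

Exhaust $\Pi$ by compact sets $\Pi_n$. Let $Z_n(\chi)$ be the set of zeros of $S(\cdot,\chi)$ in $\Pi_n$ whose solutions satisfy $|u_1|+|u_2|\le n$. By the Arzelà–Ascoli theorem, $Z_n(\chi)$ is compact. For the same reason, if $\chi^j\to\chi$, every limit point of a sequence $\pi_j\in Z_n(\chi^j)$ lies in $Z_n(\chi)$.

It follows that the set

$$
\mathcal O_n=\{\chi:\ \partial_\pi S\text{ is invertible at every point of }Z_n(\chi)\}
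$$

is open. We show that it is dense.

Given $\chi$, Lemma 6.1 and compactness provide a finite-dimensional space $N$ of coefficient variations such that $S$, restricted to $\Pi\times(\chi+N)$, is a submersion on a neighbourhood of $Z_n(\chi)\times\{\chi\}$. This neighbourhood contains $Z_n(\chi')\times\{\chi'\}$ for all $\chi'\in\chi+N$ close to $\chi$. By the parametric form of Sard's theorem, almost every such $\chi'$ lies in $\mathcal O_n$.

For $\chi$ in the residual set $\bigcap_n\mathcal O_n$, every zero of $S(\cdot,\chi)$ is isolated. Hence there are at most countably many zeros, and at most countably many eigenvalues in $(0,\omega_*]$. ∎
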